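\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\jpx}{\langle x\rangle}
\newcommand{\ii}{{\rm i}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Helmholtz equation with rough coefficients]{A short proof of well-posedness for the Helmholtz equation with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two well-posedness theorems of Li and Zhu for the Helmholtz equation in $\R^d$, $d=2,3$, with a compactly supported coefficient of negative Besov regularity. The main step, unique continuation, is proved by expanding in a Fourier series over a shifted lattice and testing the equation against one explicit function. No limiting absorption principle, rescaled function spaces or interpolation spaces are needed. The same argument gives both theorems, and it removes the dependence of the regularity threshold on the integrability exponent in the second one.
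\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\{2,3\}$ and $k>0$. This paper concerns the Helmholtz equation
\begin{equation}\label{H}
\Delta u+k^2u+Vu=g\quad\text{in }\R^d,
\end{equation}
together with the Sommerfeld radiation condition
\begin{equation}\label{SRC}
\partial_{|x|}u-\ii ku=o\big(|x|^{-(d-1)/2}\big)\quad\text{as }|x|\to\infty .
\end{equation}
The coefficient $V$ is always a compactly supported distribution with $\Im V\ge0$, which means that $\Im\langle V,f\rangle\geq0$ for all test functions $f\ge0$. The wavenumber is fixed, so $V$ may depend on it in any way. Li and Zhu \cite{LZ} recently obtained existence and uniqueness for coefficients whose Besov regularity is arbitrarily close to $-1$. Our purpose is to prove their theorems by a much shorter route.

\subsection{Unique continuation for rough potentials}

The classical treatment of \eqref{H}--\eqref{SRC} has three steps \cite[Chapter~8]{CK}. The Fredholm alternative reduces existence to uniqueness. Rellich's lemma shows that a radiating solution with $g=0$ has compact support. Unique continuation then shows that it vanishes. For rough $V$ the difficulty is in the last step.

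Following Sylvester and Uhlmann \cite{SU}, one may conjugate the Laplacian by an exponential and invert the resulting Faddeev operator. Building on work of Lassas, P\"aiv\"arinta and Saksman \cite{LPS}, Li and Wang \cite{LW} proved unique continuation in this way for random coefficients of regularity above $-1/2$. For $d\geq3$, Caro and Garcia \cite{CG} treated the sum of an $L^{d/2}$ function and a $\delta$-shell by means of a Carleman estimate of Caro and Rogers \cite{CR}.

To approach regularity $-1$, Li and Zhu construct Faddeev-type resolvents on $\R^d$ by limiting absorption and contour integration. They estimate these operators in rescaled weighted Besov spaces, interpolate between $L^2$ and $L^p$ bounds, and obtain a contraction when the scaling parameter is small. We know of no other proof of their theorems.

\subsection{Main results}

The product $Vu$ is Bony's product, as in \cite{LZ}; see Lemma~\ref{prod}. We write $\cH$ for the outgoing free resolvent $-(\Delta+k^2)^{-1}$, defined in Section~\ref{sec:R}.

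It is a standing assumption of \cite{LZ} that $g$ has compact support. A solution of \eqref{H} is then smooth near infinity, and \eqref{SRC} has its usual meaning. We also allow sources without compact support, for which we impose \eqref{SRC} on $u+\cH g$. The two conditions agree when $g$ has compact support, since $\cH g$ then satisfies \eqref{SRC}.

The following are Theorems~1.1 and~1.2 of \cite{LZ}.

\begin{Theorem}[Li--Zhu]\label{A}
Assume that $0<r<1$, $1<p_0<d/(d-2+2r)$, $\epsilon>0$ and $\eta>\max\{(d+1)/2-d/p_0',1/2\}$. If
\[
V\in B^{-r+\epsilon}_{p_0',p_0'},\qquad g\in B^{r-2+d/p_0'}_{(2p_0)',(2p_0)'}(\jpx^\eta),
\]
then \eqref{H}--\eqref{SRC} has exactly one solution in $B^r_{2p_0,2p_0}(\jpx^{-\eta})$.
\end{Theorem}

\begin{Theorem}[Li--Zhu]\label{B}
Assume that $1\le p_0\le\infty$, $\epsilon>0$, $\eta>(d+1)/2$ and $r_0<r<2$, where $r_0=(d+1)/2-(d-1)/\max\{p_0,p_0'\}$. If
\[
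V\in B^{r-2+\epsilon}_{\infty,\infty},\qquad g\in B^{r-2}_{p_0,p_0}(\jpx^\eta),
\]
then \eqref{H}--\eqref{SRC} has exactly one solution in $B^r_{p_0,p_0}(\jpx^{-\eta})$.
\end{Theorem}

We prove one statement that contains both.

\begin{Theorem}\label{main}
Let $p,q,m\in[1,\infty]$ and $a,r,\eta\in\R$ satisfy
\begin{gather}
1/m=1/p+1/q,\qquad \eta\geq0,\qquad \eta>(d+1)/2-d/q,\label{hyp1}\\
0<a<r,\qquad \delta:=2-a-r-d/q>0.\label{hyp2}
\end{gather}
If $V\in B^{-a}_{q,\infty}$ and $g\in B^{r-2+d/q}_{m,p}(\jpx^\eta)$, then \eqref{H}--\eqref{SRC} has exactly one solution $u\in B^r_{p,\infty,\loc}$. It satisfies the Lippmann--Schwinger equation $u=\cH(Vu)-\cH g$, and
\begin{equation}\label{bound}
\|u\|_{B^r_{p,p}(\jpx^{-\eta})}\le C\|g\|_{B^{r-2+d/q}_{m,p}(\jpx^\eta)}
\end{equation}
with $C$ independent of $g$.
\end{Theorem}

In particular, Theorem~\ref{B} holds for all $r\in(1,2)$, whatever the value of $p_0$.

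Here is the idea. Suppose that $u$ is a compactly supported solution with $g=0$, and put $v=e^{\tau x_1}u$. Testing the equation against $e^{\tau x_1}\bar w$ for a suitable $w$ gives
\[
\|v\|_\tau^2=\langle V+k^2,v\bar w\rangle,\qquad \|w\|_\tau=\|v\|_\tau,
\]
where $\|\cdot\|_\tau$ is a weighted $\ell^2$ norm of Fourier coefficients. Relative to $\|v\|_\tau^2$, the product $v\bar w$ stays bounded in $W^{1,1}$ and tends to zero in a Lebesgue space as $\tau\to\infty$. The action of $V+k^2$ is controlled by a geometric mean of these two norms. Hence $v=0$.

The ingredients have the following origins. The shifted lattice is that of H\"ahner \cite{Ha}. It is used for unique continuation with bounded coefficients in \cite{Ki}, and it is closely related to Thomas's argument for periodic operators \cite{Th}. The norm $\|\cdot\|_\tau$ is a periodic version of the norm of Haberman and Tataru \cite{HT}, from whom we also take the cancellation of powers of $\tau$ in the gradient of a product. Our Lebesgue space bound is a subcritical version of an embedding of Haberman \cite{Hb}. For $d\le3$ it follows from the Hausdorff--Young inequality, which is also applied to the Faddeev symbol in \cite[Section~4]{LZ}. The Rellich and Fredholm steps follow the classical scheme, as they do in \cite{LZ}.

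Our contribution is to combine these devices so that no Faddeev resolvent has to be constructed. The wavenumber explicit estimates \cite[Theorems~1.3--1.5]{LZ} are neither used nor reproved here, and our constants may depend on $k$ and $V$.

Section~\ref{sec:N} lists the textbook facts that we use. Section~\ref{sec:R} treats the free resolvent, and Section~\ref{sec:F} proves the two bounds for $v\bar w$. The theorems are proved in Section~\ref{sec:W}. The appendix contains the proof of a standard product estimate.

\section{Notations and preliminaries}\label{sec:N}

We write $\jpx=(1+|x|^2)^{1/2}$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$, and $p'$ is the exponent conjugate to $p$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $\hat f(\xi)=\int e^{-\ii x\cdot\xi}f(x)\,dx$.

\subsection{Weighted Besov spaces}

Fix a real radial $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. For $j\ge0$ let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)$, and let $S_j=0$ for $j<0$. Put
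\[
\Delta_j=S_j-S_{j-1},\qquad \tilde\Delta_j=S_{j+1}-S_{j-2}.
\]
Then $\tilde\Delta_j\Delta_j=\Delta_j$, and $\Delta_i\Delta_j=0$ for $|i-j|\ge2$. For $\alpha,\eta\in\R$ and $p,t\in[1,\infty]$, the space $B^\alpha_{p,t}(\jpx^\eta)$ is defined by the norm
\[
\|f\|_{B^\alpha_{p,t}(\jpx^\eta)}=\big\|\big(2^{j\alpha}\|\jpx^\eta\Delta_jf\|_p\big)_{j\geq0}\big\|_{\ell^t}.
\]
We omit the weight when $\eta=0$. We write $f\in B^\alpha_{p,t,\loc}$ if $\psi f\in B^\alpha_{p,t}$ for all $\psi\in C_c^\infty$. The spaces increase with $t$, and $B^\alpha_{p,\infty}(\jpx^\eta)\subset B^\beta_{p,1}(\jpx^\eta)$ for $\beta<\alpha$. For the next lemma see \cite[Chapter~2]{BCD} and, for the weights, \cite[Chapter~6]{Tr}.

\begin{Lemma}\label{besov}
Let $\alpha,\eta,\tilde\eta\in\R$ and $p,t\in[1,\infty]$.
\begin{enumerate}
\item[(a)] Uniformly in $j$, we have $\|\jpx^\eta\Delta_jf\|_p\lesssim\|\jpx^\eta f\|_p$ and $\|\tilde\Delta_jf\|_1\lesssim2^{-j}\|f\|_{W^{1,1}}$.
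\item[(b)] If $p\le\tilde p\le\infty$, then $B^\alpha_{p,\infty}\subset B^{\alpha-d/p+d/\tilde p}_{\tilde p,\infty}$. If $\alpha>1$, then $B^\alpha_{p,\infty}\subset W^{1,p}$.
\item[(c)] Multiplication by $\psi\in C_c^\infty$ is bounded from $B^\alpha_{p,t}(\jpx^\eta)$ to $B^\alpha_{p,t}(\jpx^{\tilde\eta})$. It is compact from $B^\alpha_{p,\infty}(\jpx^\eta)$ to $B^\beta_{p,t}$ when $\beta<\alpha$.
\end{enumerate}
\end{Lemma}

\subsection{Radiating solutions}

Let $G(x)=\frac{\ii}{4}H_0^{(1)}(k|x|)$ if $d=2$, and $G(x)=e^{\ii k|x|}/(4\pi|x|)$ if $d=3$. This function is a locally integrable fundamental solution of $-(\Delta+k^2)$, and it is $O(|x|^{-(d-1)/2})$ at infinity. The function $G(x-y)$ and its derivatives in $y$ satisfy \eqref{SRC} uniformly for bounded $y$. Hence $G*f$ satisfies \eqref{SRC} for every compactly supported distribution $f$. We also need Rellich's lemma \cite[Chapters~2 and~3]{CK}.

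\begin{Lemma}\label{rellich}
If $\Delta u+k^2u=0$ for $|x|>R$ and $\int_{|x|=\rho}|u|^2\,dS\to0$ as $\rho\to\infty$, then $u=0$ for $|x|>R$.
\end{Lemma}

\section{The free resolvent}\label{sec:R}

Put $G_j=\tilde\Delta_jG$ and define
\[
\cH f=\sum_{j\geq0}G_j*\Delta_jf .
\]
As in \cite[Section~4]{LZ}, we apply Young's inequality to each term. For fixed $k$, the decay of $G$ is enough to handle the frequencies near the sphere $|\xi|=k$.

\begin{Proposition}\label{res}
Assume \eqref{hyp1}, and let $\alpha\in\R$ and $t\in[1,\infty]$. Then
\[
\cH:B^\alpha_{m,t}(\jpx^\eta)\to B^{\alpha+2-d/q}_{p,t}(\jpx^{-\eta})
\]
is bounded, and $-(\Delta+k^2)\cH f=f$. If $f$ has compact support, then $\cH f=G*f$.
\end{Proposition}

\begin{proof}
We claim that
\begin{equation}\label{Gj}
\|\jpx^{-\eta}G_j\|_{q'}\lesssim2^{j(d/q-2)},\qquad j\geq0.
\end{equation}
Since $G_j$ is the convolution of $G$ with a Schwartz function, $|G_j|\le C_j\jpx^{-(d-1)/2}$. By \eqref{hyp1} we have $\eta+(d-1)/2>d/q'$, so each of the norms in \eqref{Gj} is finite. For large $j$, the identity $(|\xi|^2-k^2)\hat G=1$ gives
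\[
G_j(x)=2^{j(d-2)}h_j(2^jx),\qquad \hat h_j(\xi)=\frac{\chi(\xi/2)-\chi(4\xi)}{|\xi|^2-4^{-j}k^2}.
\]
These $h_j$ are bounded in the Schwartz class, so $\|G_j\|_{q'}\lesssim2^{j(d-2-d/q')}$. This proves \eqref{Gj}.

From $\langle x-y\rangle\le2\jpx\langle y\rangle$ we get $\jpx^{-\eta}\lesssim\langle x-y\rangle^{-\eta}\langle y\rangle^\eta$. Since $1+1/p=1/q'+1/m$, Young's inequality yields
\[
\big\|\jpx^{-\eta}\big(|G_j|*|\Delta_jf|\big)\big\|_p\lesssim2^{j(d/q-2)}\|\jpx^\eta\Delta_jf\|_m .
\]
By Fubini's theorem, $\Delta_i(G_j*\Delta_jf)=0$ for $|i-j|\geq2$. The series therefore converges in $\mathcal S'$, and Lemma~\ref{besov}(a) gives the asserted bound. The operator $-(\Delta+k^2)$ maps the $j$th term to $\tilde\Delta_j\Delta_jf=\Delta_jf$. If $f$ has compact support, the $j$th term equals $\Delta_j(G*f)$. Summing over $j$ proves the last two assertions.
\end{proof}

\begin{Corollary}\label{reg}
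Let $1\le m\le\infty$. If $u$ is a distribution and $f=-(\Delta+k^2)u$ is a compactly supported element of $B^\alpha_{m,\infty}$, then $u\in B^{\alpha+2}_{m,\infty,\loc}$.
\end{Corollary}

\begin{proof}
Proposition~\ref{res} with $q=\infty$ and Lemma~\ref{besov}(c) show that $\cH f$ lies in this space. The difference $u-\cH f$ is annihilated by $\Delta+k^2$, so it is smooth.
\end{proof}

\section{The periodic Faddeev operator}\label{sec:F}

In this section $\tau\geq1$ and $d/2<s<2$, and the constants depend only on $d$ and $s$. The operator $-e^{\tau x_1}\Delta e^{-\tau x_1}$ has the symbol
\[
P_\tau(\xi)=|\xi|^2-\tau^2+2\ii\tau\xi_1 .
\]
Its zeros lie in the hyperplane $\xi_1=0$, which is disjoint from the shifted lattice
\[
\Lambda=\mathbb Z^d+\tfrac12e_1,\qquad e_1=(1,0,\dots,0).
\]

\begin{Lemma}\label{symbol}
For $\xi\in\Lambda$ we have $|P_\tau(\xi)|\geq\tau$ and $|\xi|^2\le2\tau|P_\tau(\xi)|$. Moreover,
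\[
\sum_{\xi\in\Lambda}|P_\tau(\xi)|^{-s}\lesssim\tau^{d-2s}.
\]
\end{Lemma}

\begin{proof}
The first bound holds because $|\xi_1|\geq1/2$. The second follows from the first and from $|\xi|^2\le|P_\tau(\xi)|+\tau^2$. Together they give $|\xi|\le\sqrt2\,|P_\tau(\xi)|$. Thus, for $y$ in the unit cube centered at $\xi$,
\[
|P_\tau(y)|\le|P_\tau(\xi)|+2|\xi|+1+\tau\le6|P_\tau(\xi)|.
\]
These cubes tile $\R^d$, so
\[
\sum_{\xi\in\Lambda}|P_\tau(\xi)|^{-s}\lesssim\int_{\R^d}|P_\tau(y)|^{-s}\,dy=\tau^{d-2s}\int_{\R^d}|P_1(y)|^{-s}\,dy .
\]
The last integral converges over $|y|\ge2$ because $2s>d$. Since $|P_1(y)|^2\geq\big||y|^2-1\big|\,|y_1|$, the remaining part is at most
\[
\int_0^2|\rho^2-1|^{-s/2}\rho^{d-1-s/2}\,d\rho\int_{\mathbb S^{d-1}}|\omega_1|^{-s/2}\,d\omega,
\]
which is finite because $s<2$.
\end{proof}

Let $Q=(-\pi,\pi)^d$. The functions $(2\pi)^{-d/2}e^{\ii\xi\cdot x}$, $\xi\in\Lambda$, form an orthonormal basis of $L^2(Q)$, since they are the usual basis multiplied by $e^{\ii x_1/2}$. Denote the coefficients of $w\in L^2(Q)$ by $w_\xi$, and set
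\[
\|w\|_\tau^2=\sum_{\xi\in\Lambda}|P_\tau(\xi)|\,|w_\xi|^2 .
\]
The subscript $\tau$ always refers to this norm.

\begin{Proposition}\label{bilinear}
If $\|v\|_\tau$ and $\|w\|_\tau$ are finite, then $v,w\in H^1(Q)$ and
\[
\|v\bar w\|_{W^{1,1}(Q)}\lesssim\|v\|_\tau\|w\|_\tau,\qquad
\|v\bar w\|_{L^{s'}(Q)}\lesssim\tau^{d/s-2}\|v\|_\tau\|w\|_\tau .
\]
\end{Proposition}

\begin{proof}
Parseval's identity and Lemma~\ref{symbol} give
\[
\|w\|_{L^2(Q)}\le\tau^{-1/2}\|w\|_\tau,\qquad\|\nabla w\|_{L^2(Q)}\le(2\tau)^{1/2}\|w\|_\tau .
\]
Since $1/(2s')'=1/2+1/(2s)$, the Hausdorff--Young and H\"older inequalities and Lemma~\ref{symbol} give
\[
\|w\|_{L^{2s'}(Q)}\lesssim\|(w_\xi)\|_{\ell^{(2s')'}}
\le\Big(\sum_{\xi\in\Lambda}|P_\tau(\xi)|^{-s}\Big)^{1/(2s)}\|w\|_\tau\lesssim\tau^{d/(2s)-1}\|w\|_\tau .
\]
The same bounds hold for $v$. Both assertions now follow from the Leibniz rule and the Cauchy--Schwarz inequality.
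\end{proof}

\section{Well-posedness}\label{sec:W}

We now assume \eqref{hyp1}, \eqref{hyp2} and $V\in B^{-a}_{q,\infty}$. Note that \eqref{hyp2} implies
\begin{equation}\label{key}
2a+d/q<2 .
\end{equation}
Fix $R$ with $\supp V\subset B(0,R)$, and fix a radial $\psi\in C_c^\infty$ with $\psi\ge0$ and $\psi=1$ on $B(0,R+1)$.

\subsection{Functional preliminaries}

The first lemma is a standard estimate for Bony's product. Its proof is in Appendix~\ref{app}, and it uses only $0<a<r$ and $1/m=1/p+1/q\le1$.

\begin{Lemma}\label{prod}
For $u\in B^r_{p,\infty,\loc}$, the limit $Vu=\lim_{n\to\infty}(S_nV)u$ exists in the sense of distributions and agrees with Bony's product of $V$ and $\psi u$. It is supported in $\supp V$, it equals $V(\psi u)$, and
\[
\|Vu\|_{B^{-a}_{m,\infty}}\lesssim\|\psi u\|_{B^r_{p,\infty}} .
\]
\end{Lemma}

The second lemma contains all that unique continuation requires of $V$.

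\begin{Lemma}\label{dual}
There are $\theta\in(0,1)$ and $s\in(d/2,2)$ with the following property. For every ball $B$ and every $f\in W^{1,1}\cap L^{s'}$ supported in $B$, the series $\langle V,f\rangle:=\sum_j\int(\Delta_jV)f\,dx$ converges, and
\[
|\langle V,f\rangle|+\|f\|_1\le C_B\,N(f),\qquad N(f):=\|f\|_{W^{1,1}}^\theta\|f\|_{s'}^{1-\theta}.
\]
\end{Lemma}

\begin{proof}
By \eqref{key} there is $\theta\in(a,1)$ with $2\theta+d/q<2$. Then $s_0:=q(1-\theta)$ lies in $(d/2,\infty]$, and $1/q'=\theta+(1-\theta)/s_0'$. H\"older's inequality and Lemma~\ref{besov}(a) give
\begin{align*}
\Big|\int(\Delta_jV)f\,dx\Big|=\Big|\int\Delta_jV\,\tilde\Delta_jf\,dx\Big|
&\le\|\Delta_jV\|_q\|\tilde\Delta_jf\|_1^\theta\|\tilde\Delta_jf\|_{s_0'}^{1-\theta}\\
&\lesssim2^{j(a-\theta)}\|f\|_{W^{1,1}}^\theta\|f\|_{s_0'}^{1-\theta},
\end{align*}
which is summable in $j$. Choose $s\in(d/2,2)$ with $s\le s_0$. Then $\|f\|_{s_0'}$ and $\|f\|_1$ are at most $C_B\|f\|_{s'}$, and the lemma follows.
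\end{proof}

For test functions $f$, this $\langle V,f\rangle$ is the usual pairing. We keep $\theta$, $s$ and $N$ fixed from now on.

\subsection{Unique continuation principle}

\begin{Proposition}\label{ucp}
Let $u\in H^1(\R^d)$ have compact support. Suppose that there is a constant $C$ such that
\begin{equation}\label{ineq}
\Big|\int\nabla u\cdot\nabla\phi\,dx\Big|\le C\,N(u\phi)
\end{equation}
for all compactly supported $\phi\in H^1(\R^d)$. Then $u=0$.
\end{Proposition}

\begin{proof}
A dilation changes only the constant $C$, so we may assume that $\supp u\subset Q$. Only the values of $\phi$ near $\supp u$ matter, so \eqref{ineq} holds for every $\phi\in H^1(Q)$.

Let $\tau\ge1$ and $v=e^{\tau x_1}u$. Since $v\in H^1_0(Q)$, the coefficients of $\nabla v$ are $\ii\xi v_\xi$, and $\|v\|_\tau<\infty$. Define $w$ by
\[
w_\xi=\frac{P_\tau(\xi)}{|P_\tau(\xi)|}\,v_\xi,\qquad\xi\in\Lambda,
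\]
and take $\phi=e^{\tau x_1}\bar w$. Then $\|w\|_\tau=\|v\|_\tau$, $\phi\in H^1(Q)$ and $u\phi=v\bar w$. By Parseval's identity,
\[
\int\nabla u\cdot\nabla\phi\,dx=\int_Q(\nabla v-\tau ve_1)\cdot(\nabla\bar w+\tau\bar we_1)\,dx
=\sum_{\xi\in\Lambda}P_\tau(\xi)v_\xi\overline{w_\xi}=\|v\|_\tau^2 .
\]
Hence \eqref{ineq} and Proposition~\ref{bilinear} yield
\[
\|v\|_\tau^2\le C\,N(v\bar w)\le C'\tau^{(1-\theta)(d/s-2)}\|v\|_\tau^2,
\]
with $C'$ independent of $\tau$. The exponent is negative. Taking $\tau$ large gives $v=0$, and so $u=0$.
\end{proof}

\subsection{Uniqueness and existence}

\begin{Lemma}\label{unique}
If $u\in B^r_{p,\infty,\loc}$ solves \eqref{H}--\eqref{SRC} with $g=0$, then $u=0$.
\end{Lemma}

\begin{proof}
We first show that $u\in H^1_\loc$. By Lemma~\ref{prod} and Corollary~\ref{reg}, $u\in B^{2-a}_{m,\infty,\loc}$. Lemma~\ref{besov}(b) gives
\[
B^{2-a}_{m,\infty}\subset B^{r+\delta}_{p,\infty}\subset B^r_{\tilde p,\infty},\qquad 1/\tilde p=\max\{1/p-\delta/d,0\}.
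\]
We may therefore repeat the argument with $\tilde p$ in place of $p$. Since $\delta$ does not depend on $p$, finitely many steps give $u\in B^r_{\infty,\infty,\loc}$. One more step shows that $u$ belongs locally to
\[
B^{2-a}_{q,\infty}\subset B^{2-a-d/(2q)}_{2q,\infty}\subset W^{1,2q},
\]
where the last inclusion uses \eqref{key}. As $2q\ge2$, we obtain $u\in H^1_\loc$.

By Sobolev's inequality, $\phi\mapsto u\phi$ is continuous from $H^1_0(B)$ to $W^{1,1}\cap L^{s'}$ for every ball $B$. Indeed, $2s'<\infty$, and $2s'<6$ if $d=3$. For $\phi\in C_c^\infty$ we have
\[
\langle Vu,\phi\rangle=\lim_{n\to\infty}\int(S_nV)u\phi\,dx=\langle V,u\phi\rangle .
\]
By density and Lemma~\ref{dual}, the equation therefore gives
\begin{equation}\label{weak}
\int\nabla u\cdot\nabla\phi\,dx=k^2\int u\phi\,dx+\langle V,u\phi\rangle
\end{equation}
for all compactly supported $\phi\in H^1(\R^d)$.

Next we show that $u$ has compact support. For $|x|>R$ it is a smooth solution of $\Delta u+k^2u=0$. By Green's formula, the flux
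\[
F=\Im\int_{|x|=\rho}\bar u\,\partial_{|x|}u\,dS
\]
does not depend on $\rho>R$. Take $\phi=\psi\bar u$ in \eqref{weak} and compare imaginary parts. Using polar coordinates for the first equality, we find
\[
-F=\Im\int\bar u\,\nabla u\cdot\nabla\psi\,dx=\Im\langle V,\psi|u|^2\rangle\geq0 .
\]
The last inequality holds because the mollifications of $\psi|u|^2$ are nonnegative test functions that converge to it in $W^{1,1}\cap L^{s'}$. Consequently,
\[
k^2\int_{|x|=\rho}|u|^2\,dS\le\int_{|x|=\rho}\big(|\partial_{|x|}u|^2+k^2|u|^2\big)\,dS-2kF
=\int_{|x|=\rho}|\partial_{|x|}u-\ii ku|^2\,dS .
\]
The right side tends to zero by \eqref{SRC}. Lemma~\ref{rellich} shows that $u=0$ for $|x|>R$.

All the products $u\phi$ are now supported in one ball. Thus \eqref{weak} and Lemma~\ref{dual} imply \eqref{ineq}, and Proposition~\ref{ucp} gives $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
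Uniqueness follows from Lemma~\ref{unique}, applied to the difference of two solutions.

For existence, note that $Vv=\psi\,Vv$. By Lemma~\ref{prod}, Lemma~\ref{besov}(c) and Proposition~\ref{res}, the map
\begin{equation}\label{gain}
B^r_{p,p}\to B^{r+\delta}_{p,\infty}(\jpx^{-\eta}),\qquad v\mapsto\cH(Vv),
\end{equation}
is bounded. Hence $Kv:=\psi\cH(Vv)$ defines a compact operator on $B^r_{p,p}$.

Suppose that $v=Kv$, and put $u=\cH(Vv)$. Then $\psi u=v$, so $Vu=Vv$, and $u$ solves \eqref{H}--\eqref{SRC} with $g=0$. Lemma~\ref{unique} gives $u=0$, and hence $v=0$. By the Fredholm alternative, $I-K$ has a bounded inverse.

By Proposition~\ref{res} we have $\cH g\in B^r_{p,p}(\jpx^{-\eta})$. Set
\[
v=-(I-K)^{-1}(\psi\cH g),\qquad u=\cH(Vv)-\cH g .
\]
Again $\psi u=v$, so $u=\cH(Vu)-\cH g$. Applying $\Delta+k^2$ gives \eqref{H}, and $u+\cH g=G*(Vu)$ satisfies \eqref{SRC}. The estimate \eqref{bound} follows from the boundedness of $\cH$, of $(I-K)^{-1}$ and of \eqref{gain}.
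\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $p=2p_0$ and $q=p_0'$, so that $m=(2p_0)'$. Choose $a\in(0,r)$ with $a\geq r-\epsilon$. Then $V\in B^{-a}_{q,\infty}$. The upper bound on $p_0$ says that $2r+d/q<2$, which gives \eqref{hyp2}. The assumption on $\eta$ gives \eqref{hyp1}. Since $m\le p$, we have $g\in B^{r-2+d/q}_{m,p}(\jpx^\eta)$, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Since $r_0\geq1$, it suffices to treat an arbitrary $r\in(1,2)$. Take $p=m=p_0$ and $q=\infty$, and choose $a\in(0,2-r)$ with $a\geq2-r-\epsilon$. Then $V\in B^{-a}_{\infty,\infty}$, $a<1<r$ and $a+r<2$. Theorem~\ref{main} applies.
\end{proof}

\section{Conclusion}

Both well-posedness theorems of \cite{LZ} follow from the classical Rellich--Fredholm scheme and one unique continuation argument, valid for $V\in B^{-a}_{q,\infty}$ with $a>0$ and $2a+d/q<2$. The only information needed about the conjugated Laplacian is the three bounds of Lemma~\ref{symbol}. The last of them requires an exponent $s\in(d/2,2)$, and this is what limits the argument to dimensions two and three.

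\appendix

\section{Proof of Lemma~\ref{prod}}\label{app}

This is the usual argument for Bony's decomposition; compare \cite[Section~2.8]{BCD}. Suppose first that $u\in B^r_{p,\infty}$ has norm one. By H\"older's inequality,
\[
\|\Delta_n(\Delta_jV\,\Delta_iu)\|_m\lesssim2^{ja-ir},\qquad i,j,n\geq0.
\]
If $i\le j-3$, the Fourier transform of $\Delta_jV\,\Delta_iu$ is supported in $|\xi|\geq2^{j-2}$. The left side therefore vanishes unless $j\le n+3$ or $i\geq j-2$. Since $0<a<r$,
\[
\sum_{i,j\geq0}\|\Delta_n(\Delta_jV\,\Delta_iu)\|_m\lesssim\sum_{0\le j\le n+3}2^{ja}+\sum_{j>n+3}2^{j(a-r)}\lesssim2^{na}.
\]
Thus $\sum_{i,j}\Delta_jV\,\Delta_iu$ converges absolutely in $B^{-a-1}_{m,1}$, and the norm of its sum in $B^{-a}_{m,\infty}$ is bounded by a constant. Grouping the terms with $i\le j-2$, $|i-j|\le1$ and $i\geq j+2$ gives Bony's product. Summing first in $i$ gives $\lim_n(S_nV)u$.

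For $u\in B^r_{p,\infty,\loc}$, apply this to $\psi u$. The remainder $(S_nV)(1-\psi)u$ tends to zero in $L^1_\loc$, because $S_nV\to0$ uniformly on compact sets disjoint from $\supp V$. For the same reason, $Vu$ is supported in $\supp V$.\qed

\end{document}
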